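# Sharp global rates and a central limit theorem for the illumination depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagy and Dvořák proved that the empirical illumination converges at rate $R^{d-1}/\sqrt n$ on balls of radius $R$ in $\mathbb R^d$. We show that the correct rate is $R/\sqrt n$, and that no estimator does better. The relative error is $O_P(n^{-1/2})$ on the whole space, and all level sets converge at this rate simultaneously. We give a necessary and sufficient condition for consistency and a functional central limit theorem on all of $\mathbb R^d$. For elliptical laws the limiting error is $O(\sqrt{d/n})$, which matches a Gaussian minimax lower bound. The main tool is a sharp Lipschitz inequality for illumination bodies that holds uniformly in the level.

## 1. Introduction

### 1.1 Notation

Let $d\ge2$, and let $B$ and $S$ be the unit ball and sphere of $\mathbb R^d$. A *body* is a compact convex set with $0$ in its interior. Its gauge is $\phi_K$, and its radial function is $\rho_K=1/\phi_K$. Put
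$$I_K(x)=|\operatorname{conv}(K\cup\{x\})|,\qquad J_K=I_K/|K|,\qquad K^{[\ell]}=\{J_K\le \ell\}\quad(\ell\ge1).$$
The sets $K^{[\ell]}$ are Werner's illumination bodies [W].

The halfspace depth of a law $P$ is $D(x;P)=\inf P(H)$, taken over closed halfspaces $H\ni x$. Its regions are $P_\alpha=\{D(\cdot\,;P)\ge\alpha\}$. Fix $\alpha\in(0,1)$. For $u\in S$ put
$$G(u,t)=P\{\langle u,\cdot\rangle\ge t\},\qquad q(u)=\sup\{t:G(u,t)\ge\alpha\}.$$
Then
$$P_\alpha=\{x:\langle u,x\rangle\le q(u)\text{ for all }u\in S\}.\tag{1}$$

In statistical statements we assume that $K=P_\alpha$ has interior points, and we take one of them as the origin. Let $P_n$ be the empirical measure of $n$ independent observations, and let $\hat K_n=(P_n)_\alpha$. Write $I,J$ for the illuminations of $K$, and $\hat I_n,\hat J_n$ for those of $\hat K_n$. Errors count as infinite if $|\hat K_n|=0$. Probabilities are outer probabilities where necessary.

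### 1.2 Previous results

The illumination depth of Nagy and Dvořák is the pair $(D,J)$. Their main asymptotic theorem [ND, Theorem 3] has two parts.

* If $P$ is absolutely continuous with contiguous support and $\alpha<\max D$, then $\hat I_n\to I$ almost surely, uniformly on compact sets.
* If Assumptions 1 and 2 of Brunel [B] also hold, then for $R_n\ge1$
$$\sup_{|x|\le R_n}\big(|\hat I_n-I|+|\hat J_n-J|\big)=O_P\big(R_n^{d-1}/\sqrt n\big).$$

This gives uniform consistency for $R_n=o(n^{1/(2d-2)})$. I know of no later improvement, lower bound or limit law for the empirical illumination.

More is known for the regions $\hat K_n$ themselves: consistency [Dy], concentration [B], a law of the iterated logarithm [IMT], and weak convergence of the radial function [N] (see also [M]). On the geometric side, $K\mapsto K^{[\ell]}$ is continuous for fixed $\ell$ [MSW, Proposition 14]. Recent work such as [ABW] extends Werner's volume asymptotics to other geometries.

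### 1.3 New results

For functions on $\mathbb R^d$ define
$$\Delta(F_1,F_2)=\inf\{\eta\ge0:\ F_2(e^{-\eta}x)\le F_1(x)\le F_2(e^\eta x)\text{ for all }x\}.$$
Thus $\Delta(J_L,J_K)\le\eta$ means that $e^{-\eta}K^{[\ell]}\subset L^{[\ell]}\subset e^\eta K^{[\ell]}$ for **every** $\ell\ge1$. We show in Section 2 that
$$\sup_{x\in\mathbb R^d}|\log (J_L(x)/J_K(x))|\le\Delta(J_L,J_K).\tag{2}$$
A bound on $\Delta$ is stronger than a relative error bound, because $J_K$ can be very flat near $\partial K$.

**Theorem 1 (Lipschitz inequality).** If $K,L$ are bodies with $aK\subset L\subset bK$, where $0<a\le b$, then
$$\frac{a^d}{b^{d-1}}K^{[\ell]}\subset L^{[\ell]}\subset\frac{b^d}{a^{d-1}}K^{[\ell]}\qquad\text{for all }\ell\ge1.$$
In particular, $e^{-s}K\subset L\subset e^sK$ implies $\Delta(J_L,J_K)\le(2d-1)s$. The constant $2d-1$ is best possible.

For rates we use the following margin condition, with constants $\kappa,s_0>0$:
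$$e^{-s}K\subset P_{\alpha+\kappa s}\quad\text{and}\quad P_{\alpha-\kappa s}\subset e^sK\qquad(0<s\le s_0).\tag{M}$$

**Theorem 2 (consistency and rates).**

(a) The following are equivalent:

1. $D(x;P)>\alpha$ for all $x\in\operatorname{int}K$;
2. $\Delta(\hat J_n,J)\to0$ almost surely;
3. $\hat J_n(x)\to J(x)$ in probability for each $x$.

They hold under the hypotheses of the first part of [ND, Theorem 3].

(b) Assume (M), which follows from Brunel's assumptions. Allow up to $\epsilon n$ observations to be replaced arbitrarily. There is an absolute constant $C$ such that, if $t>0$ and
$$s:=\kappa^{-1}\big(C\sqrt{(d+t)/n}+\epsilon\big)\le s_0,$$
then with probability at least $1-e^{-t}$
$$\Delta(\hat J_n,J)\le(2d-1)s,\qquad \sup_{\mathbb R^d}|\log(\hat I_n/I)|\le ds.$$
In particular, for $\epsilon=0$ and any $R_n\ge1$,
$$\sup_{|x|\le R_n}\big(|\hat I_n-I|+|\hat J_n-J|+|D(x;P_n)-D(x;P)|\big)=O_P(R_n/\sqrt n).\tag{3}$$

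So the admissible radius is $o(\sqrt n)$ in every dimension. The rate (3) improves [ND] for all $d\ge3$. The global and level-set bounds are new also for $d=2$.

For the limit law we assume the following.

**(S)** Hyperplanes are $P$-null. The derivative $p=-\partial_tG$ exists and is continuous and positive near $\{(u,q(u)):u\in S\}$. The body $K$ is strictly convex and has a unique outer unit normal $\nu(\theta)$ at each point $\rho_K(\theta)\theta$.

Let $\mathbb G$ be the $P$-Brownian bridge indexed by halfspaces, and put
$$H_u=\{\langle u,\cdot\rangle\ge q(u)\},\qquad k(u)=q(u)p(u,q(u)),\qquad W(\theta)=\frac{\mathbb G(H_{\nu(\theta)})}{k(\nu(\theta))}.$$
Section 2 defines explicit signed measures $T_x$ on $S$, and numbers $\chi_x\in[0,1]$ that vanish for $x\in K$.

**Theorem 3 (central limit theorem).** Assume (S), and write $x(\theta,\ell)=\rho_{K^{[\ell]}}(\theta)\theta$. Then
$$\sqrt n\log\frac{\hat J_n(x)}{J(x)}\Rightarrow-\chi_xT_xW,\qquad 
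\sqrt n\log\frac{\rho_{\hat K_n^{[\ell]}}(\theta)}{\rho_{K^{[\ell]}}(\theta)}\Rightarrow T_{x(\theta,\ell)}W,$$
in the supremum norms over $\mathbb R^d$ and $S\times[1,\infty)$ respectively. Consequently
$$\sqrt n\,\Delta(\hat J_n,J)\Rightarrow\Xi:=\sup_{x\notin\operatorname{int}K}|T_xW|.$$
If $P$ also has an almost everywhere positive density, then $\sup_{|x|\le R_n}|\hat J_n-J|\to0$ in probability **if and only if** $R_n=o(\sqrt n)$.

**Theorem 4 (optimality).** Let $\alpha<1/2$.

(a) Let $P$ be an invertible linear image of a spherical law with no atom at $0$ and with marginal distribution function $F$. Suppose that $F'$ is continuous and positive near $q_0=F^{-1}(1-\alpha)$. Then (S) holds, and with an absolute constant $C$,
$$\mathbb E\,\Xi\le \frac{C\sqrt d}{q_0F'(q_0)}.$$

(b) Let $n\ge d$ and $q_0=\Phi^{-1}(1-\alpha)$. Let $\mathcal N$ be the family of laws $N(0,\Sigma)$ with eigenvalues of $\Sigma$ in $[1/2,1]$. For every estimator $\tilde J$ and every $R\ge2q_0$,
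$$\sup_{P\in\mathcal N}\Pr\Big(\Delta(\tilde J,J)\ge\tfrac1{60}\sqrt{d/n}\Big)\ge\tfrac14,\qquad
\sup_{P\in\mathcal N}\Pr\Big(\sup_{|x|\le R}|\tilde J-J|\ge\frac{c_{d,\alpha}R}{\sqrt n}\Big)\ge\tfrac14,$$
where $c_{d,\alpha}>0$. The second bound also holds for the estimation of $I$.

(c) For $P=N(0,\mathrm{Id})$, with the supremum over all laws $P'$ and all $x$,
$$\liminf_{\epsilon\downarrow0}\frac1\epsilon\sup_{P',x}\Big|\log\frac{J_{((1-\epsilon)P+\epsilon P')_\alpha}(x)}{J(x)}\Big|\ge\frac{d/2-\alpha}{q_0\Phi'(q_0)}.$$

Thus the factor of order $d$ in Theorem 2(b) is necessary in the contamination term. For elliptical laws it disappears from the sampling term as $n\to\infty$. This last statement concerns the limit for each fixed $d$; I do not determine how large $n$ must be in terms of $d$.

## 2. The variation formula and the proof of Theorem 1

Let $K$ be a body and $\phi=\phi_K$. Let $\mathsf E$ denote expectation under the density $e^{-\phi}/Z$, where $Z=\int e^{-\phi}$. With $\nu_y$ the outer unit normal at $y$, we have the known formula [MSW]
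$$I_K(x)=\frac1d\int_{\partial K}\max\{\langle y,\nu_y\rangle,\langle x,\nu_y\rangle\}\,dy.$$
Under $\mathsf E$, the point $z/\phi(z)$ has law $\langle y,\nu_y\rangle\,dy/(d|K|)$. Also $\nabla\phi(y)=\nu_y/\langle y,\nu_y\rangle$ almost everywhere. Hence
$$J_K(x)=\mathsf E\max\{1,\langle x,\nabla\phi\rangle\}.\tag{4}$$
So $J_K$ is convex, and $J_K(x)\le J_K(\lambda x)\le\lambda J_K(x)$ for $\lambda\ge1$. This proves (2). Since $J_K=1$ exactly on $K$, it is strictly increasing along rays outside $K$. From (4) and Cauchy's projection formula we also get
$$J_K\le\max\{1,\phi\},\qquad \lim_{r\to\infty}\frac{J_K(r\theta)}r=\frac{\operatorname{vol}_{d-1}(K|\theta^\perp)}{d|K|}.\tag{5}$$

### 2.1 The measures $T_x$

Suppose that $K$ is strictly convex. Equivalently, $\phi$ is strictly convex on each line missing $0$. Fix $\theta\in S$ and $c\ge0$. The pair $(\theta,c)$ represents $x=\theta/c$, and $c=0$ represents a point at infinity. By Fubini's theorem, $\{\partial_\theta\phi=c\}$ is a null set. Put
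$$\Lambda=\{\partial_\theta\phi>c\},\qquad A=\mathsf E(\partial_\theta\phi-c)_+,$$
$$N=\mathsf E[1_\Lambda\partial_\theta\phi]=A+c\,\mathsf E1_\Lambda,\qquad \chi=\frac N{c+A}.$$
By (4), $J_K(\theta/c)=1+A/c$ for $c>0$.

Let $c<\phi(\theta)$. For $y\in\theta^\perp\setminus\{0\}$, the function $\tau\mapsto\phi(y+\tau\theta)-c\tau$ is strictly convex and coercive. Let $\tau(y)$ be its minimiser, and put $\zeta(y)=y+\tau(y)\theta$. The map $\zeta$ is positively homogeneous. Up to a null set, $\Lambda$ is the union of the half-lines $\zeta(y)+(0,\infty)\theta$. Integrating $\partial_\theta e^{-\phi}$ along these half-lines gives
$$ZN=\int_{\theta^\perp}e^{-\phi(\zeta(y))}\,dy>0.$$

We regard functions $w$ on $S$ as $0$-homogeneous functions on $\mathbb R^d\setminus\{0\}$. The formulas
$$\beta(w)=\frac{\mathsf E[w\,(c1_\Lambda+A)]}N,\qquad \gamma(w)=\frac1{ZN}\int_{\theta^\perp}(we^{-\phi})(\zeta(y))\,dy$$
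then define two **probability** measures on $S$. Set
$$T=d\,\beta-(d-1)\,\gamma.\tag{6}$$
For $c\ge\phi(\theta)$ we have $A=N=\chi=0$, and we set $Tw=w(\theta)$. In all cases $T1=1$ and $\|T\|\le2d-1$. We write $T_x$, $T_{\theta,c}$ or $T^K_x$ as needed, and likewise for $\chi$. At $x=0$ we read $\chi_xT_x$ as $0$.

**Lemma 5.** Let $K,L$ be bodies, with $K$ strictly convex. Let $K_t$ have gauge $\phi_t=(1-t)\phi_K+t\phi_L$, and put $w_t=(\phi_K-\phi_L)/\phi_t$. Then
$$\log\frac{J_L(x)}{J_K(x)}=-\int_0^1\chi_x^{K_t}\,T_x^{K_t}w_t\,dt.\tag{7}$$
For $\theta\in S$, $\ell\ge1$ and $x_t=\rho_{K_t^{[\ell]}}(\theta)\theta$,
$$\log\frac{\rho_{L^{[\ell]}}(\theta)}{\rho_{K^{[\ell]}}(\theta)}=\int_0^1T_{x_t}^{K_t}w_t\,dt.\tag{8}$$

*Proof.* For $t<1$ the body $K_t$ is strictly convex, so $\{\partial_\theta\phi_t=c\}$ is null. The gauges are uniformly Lipschitz and uniformly comparable to $|\cdot|$. By dominated convergence, $A$ is therefore $C^1$ in $(t,c)\in[0,1)\times(0,\infty)$, and we may differentiate under the integral.

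Drop the index $t$, and write $\dot\phi=\partial_t\phi=-w\phi$. Differentiating the integrand, the density and its normalisation gives
$$\begin{aligned}\partial_tA&=\mathsf E[1_\Lambda\partial_\theta\dot\phi]-\mathsf E[1_\Lambda\dot\phi\,(\partial_\theta\phi-c)]+A\,\mathsf E\dot\phi\\
&=\frac1Z\int_\Lambda\partial_\theta(\dot\phi e^{-\phi})+\mathsf E[\dot\phi\,(c1_\Lambda+A)].\end{aligned}$$
This vanishes if $c\ge\phi(\theta)$. Otherwise, integration along the half-lines gives
$$\partial_tA=\frac1Z\int_{\theta^\perp}(w\phi e^{-\phi})(\zeta(y))\,dy-\mathsf E[w\phi\,(c1_\Lambda+A)].$$
On $\mathbb R^m$, polar coordinates give $\int f\psi e^{-\psi}=m\int fe^{-\psi}$ whenever $f$ is $0$-homogeneous and $\psi$ is positive and $1$-homogeneous. Apply this with $m=d-1$ to the first term and with $m=d$ to the second. We obtain
$$\partial_tA=(d-1)N\gamma(w)-dN\beta(w)=-N\,Tw.$$
Also $\partial_cA=-\mathsf E1_\Lambda$. Since $J=1+A/c$, it follows that
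$$\partial_t\log J_{K_t}(x)=-\chi\,Tw_t,\qquad \partial_s\log J_{K_t}(e^sx)\big|_{s=0}=\chi.$$

The first identity gives (7). If $\ell>1$, then $\chi>0$ at $x_t$, and the implicit function theorem gives $\frac d{dt}\log|x_t|=Tw_t$. If $\ell=1$, then $x_t=\theta/\phi_t(\theta)$ and the same identity is immediate. Finally, $x_t$ is continuous at $t=1$, because $J_{K_t}(x)$ is jointly continuous and strictly increasing along rays outside $K_t$. This gives (8). ∎

### 2.2 Proof of Theorem 1

First let $K$ be strictly convex. The ratio $r=\phi_L/\phi_K$ takes values in $[1/b,1/a]$. We have $w_t=(1-r)/(1-t+tr)$. This is decreasing in $r$, and its integral over $t\in[0,1]$ is $-\log r$. Hence there are numbers $m_t,M_t$ with
$$m_t\le w_t\le M_t\text{ on }S,\qquad\int_0^1m_t\,dt=\log a,\qquad\int_0^1M_t\,dt=\log b.$$
Since $\beta$ and $\gamma$ are probability measures, (6) gives
$$d\,m_t-(d-1)M_t\le Tw_t\le d\,M_t-(d-1)m_t.$$
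These bounds also hold when $Tw_t=w_t(\theta)$. Now (8) gives the inclusions.

The inclusions are equivalent to
$$J_K(a^{d-1}b^{-d}x)\le J_L(x)\le J_K(b^{d-1}a^{-d}x)\quad\text{for all }x.$$
For general $K$, apply this to the strictly convex body with gauge $\phi_K+\varepsilon|\cdot|$, with $b(1+O(\varepsilon))$ in place of $b$. Then let $\varepsilon\to0$.

For sharpness, fix $\theta\in S$ and put
$$L_{a,b}=\{x\in bB:\ |x-\langle x,\theta\rangle\theta|\le a\}.$$
Then $aB\subset L_{a,b}\subset bB$. Points of $bB\setminus L_{a,b}$ project onto $\theta^\perp$ in the annulus with radii $a$ and $b$, and they satisfy $|\langle x,\theta\rangle|\le\sqrt{b^2-a^2}$. So by (5),
$$\lim_{r\to\infty}\frac{J_B(r\theta)}{J_{L_{a,b}}(r\theta)}=\frac{|L_{a,b}|}{a^{d-1}|B|}=\frac{b^d}{a^{d-1}}\Big(1-O_d\big((b/a-1)^{3/2}\big)\Big).\tag{9}$$
With $a=e^{-s}$ and $b=e^s$, (2) gives $\Delta\ge(2d-1)s-O_d(s^{3/2})$ as $s\to0$. ∎

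## 3. Proof of Theorem 2

Let $\delta_n=\sup_H|P_n(H)-P(H)|$, over closed halfspaces. Halfspaces have VC dimension $d+1$. We use three standard consequences [vdVW]: they form a Donsker class, $\delta_n\to0$ almost surely, and
$$\Pr\big(\delta_n>C\sqrt{(d+t)/n}\big)\le e^{-t}.$$
The two depth functions differ by at most $\delta_n$. This gives the familiar sandwich
$$P_{\alpha+\delta_n}\subset\hat K_n\subset P_{\alpha-\delta_n}.\tag{10}$$

**Part (a).** Assume 1, and fix $s>0$. The set $e^{-s}K$ lies in a polytope whose vertices are in $\operatorname{int}K$. Depth regions are convex, so $e^{-s}K\subset P_{\alpha+\delta}$ for small $\delta>0$. The compact sets $P_{\alpha-\delta}$ decrease to $K$ as $\delta\downarrow0$, so they eventually lie in $e^sK$. Now (10) and Theorem 1 give 2. By (2), statement 2 implies 3.

Suppose that 1 fails, so that $D(x_0;P)=\alpha$ for some $x_0\in\operatorname{int}K$. Choose $u_j\to u$ with $G(u_j,\langle u_j,x_0\rangle)\to\alpha$. By Fatou's lemma, $P\{\langle u,\cdot-x_0\rangle>0\}\le\alpha$. Take $h>0$ with $x=x_0+2hu\in K$. The halfspace $H=\{\langle u,\cdot-x_0\rangle\ge h\}$ meets $K$, so $P(H)=\alpha$.

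With probability tending to $1/2$, we have both $P_n(H)<\alpha$ and $\hat K_n\subset P_{\alpha/2}$. On this event $\hat K_n$ misses $H$. Put $\lambda=h/\operatorname{diam}P_{\alpha/2}$. Then
$$x+\lambda(\hat K_n-x)\subset H\cap\operatorname{conv}(\hat K_n\cup\{x\}).$$
So $\hat J_n(x)$ is undefined or at least $1+\lambda^d$, whereas $J(x)=1$. Hence 3 fails.

In this situation $H$ and $H+hu$ both have mass $\alpha$, so a null slab separates the support of $P$. Therefore contiguous support implies 1. Under the hypotheses of [ND], $K$ also has interior points, because $D$ is continuous and $\alpha<\max D$.

**Part (b).** Replacing $\epsilon n$ observations increases $\delta_n$ by at most $\epsilon$. By (10) and (M), with the stated probability
$$e^{-s}K\subset\hat K_n\subset e^sK.$$
Theorem 1 now bounds $\Delta$. Also $\operatorname{conv}(\hat K_n\cup\{x\})\subset e^s\operatorname{conv}(K\cup\{x\})$, and the same holds with the two bodies exchanged. This gives $|\log(\hat I_n/I)|\le ds$. By (5), $I$ and $J$ are $O(1+|x|)$, so (3) follows using (2).

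It remains to derive (M) from Brunel's assumptions. They provide $L_0,\varepsilon_0>0$ such that each $G(u,\cdot)$ is continuous and decreases at rate at least $L_0$ on $(q(u)-\varepsilon_0,q(u)+\varepsilon_0)$. In particular $G(u,q(u))=\alpha$. Choose $r>0$ with $rB\subset K$, so that $q\ge r$. For $s\le\min\{1,\varepsilon_0/r\}$ we have $e^{-s}q\le q-rs/2$ and $e^sq\ge q+rs/2$. Hence
$$G(u,e^{-s}q(u))\ge\alpha+L_0rs/2,\qquad G(u,e^sq(u))\le\alpha-L_0rs/2.$$
By (1), (M) holds with $\kappa=L_0r/3$. ∎

## 4. Proof of Theorem 3

We first show that $T$ and $\chi$ are continuous, including at infinity and on $\partial K$.

**Lemma 6.** Let $K_j,K$ be strictly convex bodies whose gauges satisfy $\phi_j\to\phi$ uniformly on $S$. Let $(\theta_j,c_j)\to(\theta,c)$ in $S\times[0,\infty)$. Then the associated quantities satisfy $\chi_j\to\chi$ and $T_jw\to Tw$ for every $w\in C(S)$.

*Proof.* After rotations tending to the identity, we may assume $\theta_j=\theta$. This is harmless because $\|T_j\|\le2d-1$ and $w$ is uniformly continuous.

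Suppose $c<\phi(\theta)$. By convexity, $\partial_\theta\phi_j\to\partial_\theta\phi$ almost everywhere. Since $\{\partial_\theta\phi=c\}$ is null, also $1_{\Lambda_j}\to1_\Lambda$ almost everywhere. Uniqueness of the minimiser gives $\zeta_j(y)\to\zeta(y)$. Moreover $|\zeta_j(y)|\ge|y|$ and $N>0$. So dominated convergence applies to every integral defining $\chi$, $\beta$ and $\gamma$.

Suppose $c\ge\phi(\theta)$. Indices with $c_j\ge\phi_j(\theta)$ are trivial, so we may assume $c_j<\phi_j(\theta)$ and $c=\phi(\theta)$. Let $z_j\in\partial K_j$ lie on one of the closed half-lines $\zeta_j(y)+[0,\infty)\theta$. Then $\phi_j$ has a subgradient $\xi_j$ at $z_j$ with $\langle\xi_j,\theta\rangle\ge c_j$. Any limit point $(z,\xi)$ satisfies
$$\langle\xi,\cdot\rangle\le\phi,\qquad\langle\xi,z\rangle=\phi(z)=1,\qquad\langle\xi,\theta\rangle=\phi(\theta).$$
So one supporting hyperplane of $K$ contains both $z$ and $\theta/\phi(\theta)$. Strict convexity forces $z=\theta/\phi(\theta)$.

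Thus the directions of all points on these half-lines tend uniformly to $\theta$. It follows that $\gamma_j(w)\to w(\theta)$ and $N_j\to0$, so $\chi_j\to0$. Since $\partial_\theta\phi_j\le\phi_j(\theta)$, the $\beta_j$-mass outside $\Lambda_j$ is at most
$$A_j/N_j\le1-c_j/\phi_j(\theta)\to0.$$
So $\beta_j(w)\to w(\theta)$ as well. ∎

**Lemma 7.** Let $K$ be strictly convex, let $L_j$ be bodies, and let $h_j\downarrow0$. Suppose that $h_j^{-1}\log(\rho_{L_j}/\rho_K)\to w\in C(S)$ uniformly. Then, uniformly in $x$ and in $(\theta,\ell)$,
$$\frac1{h_j}\log\frac{J_{L_j}(x)}{J_K(x)}\to-\chi_xT_xw,\qquad\frac1{h_j}\log\frac{\rho_{L_j^{[\ell]}}(\theta)}{\rho_{K^{[\ell]}}(\theta)}\to T_{x(\theta,\ell)}w.$$

*Proof.* Apply Lemma 5 with $L=L_j$. Then $\phi_t\to\phi_K$ and $w_t/h_j\to w$, uniformly on $[0,1]\times S$. By Theorem 1, $|x_t|/|x_0|\to1$ uniformly in $(t,\theta,\ell)$.

A fixed ball around $0$ lies in the interior of every $K_t$. On this ball both sides of the first assertion vanish. All other points, including all $x_t$, have parameters $(\theta,c)$ in a fixed compact subset of $S\times[0,\infty)$.

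Suppose that the integrands in (7) or (8), divided by $h_j$, do not converge uniformly to the asserted limits. Then they differ from those limits by a fixed amount along a sequence with $t_j<1$ and $(\theta_j,c_j)$ convergent. By Lemma 6, both expressions converge to the same number along this sequence. This is a contradiction. ∎

The next two steps recover the limit law of $\rho_{\hat K_n}$. A result of this kind goes back to Nolan [N]; we include a proof under (S).

**Step 1: quantiles.** Since hyperplanes are null, $(u,t)\mapsto1\{\langle u,\cdot\rangle\ge t\}$ is continuous into $L^2(P)$. By (S), $q(u)$ is the unique solution of $G(u,t)=\alpha$. So $q$ and $k$ are continuous and positive, and $u\mapsto\mathbb G(H_u)$ has continuous paths.

Let $V_n(u)=\sqrt n(P_n(H_u)-\alpha)/k(u)$. Asymptotic equicontinuity and the mean value theorem give, for each $M$,
$$\sqrt n\Big(P_n\{\langle u,\cdot\rangle\ge e^{s/\sqrt n}q(u)\}-\alpha\Big)=k(u)\big(V_n(u)-s\big)+o_P(1),$$
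uniformly in $u\in S$ and $|s|\le M$. Since $\|V_n\|_\infty=O_P(1)$, we may substitute $s=V_n(u)\pm\varepsilon$. By monotonicity in $s$, the empirical quantiles $\hat q_n$ satisfy $\|\sqrt n\log(\hat q_n/q)-V_n\|_\infty=o_P(1)$. Hence, in the supremum norm,
$$\sqrt n\log(\hat q_n(u)/q(u))\Rightarrow\mathbb G(H_u)/k(u).\tag{11}$$

**Step 2: radial functions.** Let $h_j\downarrow0$, let $f_j\to f\in C(S)$ uniformly, and put
$$L_j=\{x:\langle u,x\rangle\le q(u)e^{h_jf_j(u)}\text{ for all }u\in S\}.$$
With $y=\rho_K(\theta)\theta$,
$$\log\frac{\rho_{L_j}(\theta)}{\rho_K(\theta)}=\inf_{u:\langle u,y\rangle>0}\Big\{\log\frac{q(u)}{\langle u,y\rangle}+h_jf_j(u)\Big\}.$$
The first term in braces is nonnegative. By (1) and compactness, it vanishes for some $u$. Such a $u$ is an outer normal at $y$, so it equals $\nu(\theta)$.

We may therefore restrict the infimum to those $u$ for which the first term is at most $2h_j\|f_j\|_\infty$. By compactness and continuity of $\nu$, these $u$ tend to $\nu(\theta)$ uniformly in $\theta$. Hence $h_j^{-1}\log(\rho_{L_j}/\rho_K)\to f\circ\nu$ uniformly.

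**Step 3: the limit laws.** Combine (11), Step 2 and Lemma 7 by the extended continuous mapping theorem [vdVW, Theorem 1.11.1]. This gives both functional limits. The supremum norm of the second process is $\sqrt n\,\Delta(\hat J_n,J)$, which gives the limit $\Xi$. By (2) and (5), $R_n=o(\sqrt n)$ suffices for uniform consistency.

**Step 4: necessity.** Let $X\sim P$ have an almost everywhere positive density. Fix $\theta$, and let $T=T_{\theta,0}$. Then $TW$ is centred normal with variance $\operatorname{Var}\psi(X)$, where
$$\psi(z)=\int_S\frac{1\{z\in H_{\nu(v)}\}}{k(\nu(v))}\,T(dv).$$
If this variance were zero, $\psi$ would be constant Lebesgue-almost everywhere. Then
$$\mathbb E\psi(\lambda X)=\int_S\frac{G\big(\nu(v),q(\nu(v))/\lambda\big)}{k(\nu(v))}\,T(dv)$$
would not depend on $\lambda>0$. But its derivative at $\lambda=1$ is $T1=1$. So $TW$ is nondegenerate.

Now suppose that $R_n\ge c_0\sqrt n$ along a subsequence, with $c_0>0$. Since $\chi_{\theta,0}=1$, Step 3 and Lemma 6 give
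$$\sqrt n\big(\hat J_n(R_n\theta)/J(R_n\theta)-1\big)\Rightarrow-TW$$
along it. By (5), $J(R_n\theta)/\sqrt n$ stays bounded away from zero. So $\hat J_n(R_n\theta)-J(R_n\theta)$ does not tend to zero in probability. ∎

## 5. Proof of Theorem 4

### 5.1 Part (a)

The region $K$ is an ellipsoid, and the projections of $P$ have rescaled copies of $F$ as distribution functions. So (S) holds. Both $\Delta$ and $q_0F'(q_0)$ are invariant under linear changes of coordinates. We may therefore assume that $P$ is spherical and $K=B$. Then $W=V/(q_0F'(q_0))$ with $V(u)=\mathbb G(H_u)$, and we must show
$$\mathbb E\sup_{\theta\in S,\ 0\le c\le1}|T_{\theta,c}V|\le C\sqrt d.\tag{12}$$
The bound $\|T\|\le2d-1$ would lose a factor $d$. Instead we show that $T$ acts on spherical harmonics by multipliers that are bounded independently of $d$.

Let $Q_m^p$ be the Legendre (Gegenbauer) polynomial of degree $m$ for $S^{p-1}$, normalised by $Q_m^p(1)=1$. We use Schoenberg's theorem [Sc]: a continuous kernel $f(\langle u,v\rangle)$ on $S^{p-1}$ is positive semidefinite if and only if $f=\sum a_mQ_m^p$ with $a_m\ge0$ and $\sum a_m<\infty$.

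**The multipliers.** The measure $T_{\theta,c}$ is invariant under rotations fixing $\theta$. So every spherical harmonic $Y$ of degree $m$ satisfies
$$T_{\theta,c}Y=\mu_m(c)Y(\theta),\qquad \mu_m(c):=T_{\theta,c}\,Q_m^d(\langle\cdot,\theta\rangle).$$
We have $\mu_0=1$. For $m\ge1$ put $Q=Q_{m-1}^{d+2}$. Rodrigues' formula gives
$$\big((1-t^2)^{(d-1)/2}Q(t)\big)'=-(d-1)(1-t^2)^{(d-3)/2}Q_m^d(t).\tag{13}$$

Let $c<1$. For $K=B$, the measure $\gamma$ is uniform on $\{u\in S:\langle u,\theta\rangle=c\}$, and $\Lambda$ is the cone over the cap $\{\langle u,\theta\rangle>c\}$. The function $Q_m^d(\langle\cdot,\theta\rangle)$ has mean zero on $S$. By (13), its $\beta$-integral is therefore
$$c\,\frac{\int_c^1Q_m^d(t)(1-t^2)^{(d-3)/2}\,dt}{\int_c^1t\,(1-t^2)^{(d-3)/2}\,dt}=c\,Q(c).$$
Using (13) again, we obtain
$$\mu_m(c)=d\,c\,Q(c)-(d-1)Q_m^d(c)=c\,Q(c)+(1-c^2)Q'(c).\tag{14}$$
This also holds at $c=1$.

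The kernel $Q(\langle u,v\rangle)$ is positive semidefinite on $S^{d+1}$, and hence on $S^3$. So the polynomial $Q$ is a finite convex combination of the polynomials
$$Q^4_{j-1}(\cos\omega)=\frac{\sin j\omega}{j\sin\omega}.$$
For $Q^4_{j-1}$, the last expression in (14) equals $2\cos\omega\,Q^4_{j-1}(\cos\omega)-\cos j\omega$. This has modulus at most $3$. By linearity, the polynomial $\mu_m$ satisfies $|\mu_m|\le3$ on $[-1,1]$. It has degree at most $m$, so Bernstein's inequality for trigonometric polynomials gives
$$|\mu_m(\cos\omega)-\mu_m(\cos\omega')|\le6\min\{1,m|\omega-\omega'|\}.\tag{15}$$

**The covariance.** Write $\mathbb E\,V(u)V(v)=\sum a_mQ_m^d(\langle u,v\rangle)$, where $a_m\ge0$ and $\sum a_m=\alpha(1-\alpha)\le1/4$.

Project $P$ onto a plane containing $u$ and $v$. On each centred circle, $H_u$ and $H_v$ cut out arcs that differ by a rotation through $\angle(u,v)$. Hence
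$$\mathbb E(V(u)-V(v))^2=P(H_u\triangle H_v)\le\angle(u,v)/\pi\le|u-v|/2.$$
Equivalently,
$$\sum a_m\big(1-Q_m^d(\langle u,v\rangle)\big)\le|u-v|/4.\tag{16}$$
Integrate (16) in $v$ against the Poisson kernel at the point $e^{-\delta}u$. Under this probability measure, $Q_m^d(\langle u,v\rangle)$ has mean $e^{-m\delta}$. In particular $|u-v|^2$ has mean at most $2\delta$. Since $1-e^{-t}\ge\frac12\min\{1,t\}$, we get
$$\sum a_m\min\{1,m\delta\}\le\sqrt\delta\qquad(\delta>0).\tag{17}$$

**Chaining.** The Gaussian process $U(\theta,\omega)=T_{\theta,\cos\omega}V$ on $S\times[0,\pi/2]$ has covariance
$$\sum a_m\,\mu_m(\cos\omega)\mu_m(\cos\omega')\,Q_m^d(\langle\theta,\theta'\rangle).$$
So its variance is at most $9/4$. By (15)–(17),
$$\mathbb E\big(U(\theta,\omega)-U(\theta',\omega)\big)^2\le\tfrac92|\theta-\theta'|,$$
$$\mathbb E\big(U(\theta,\omega)-U(\theta,\omega')\big)^2\le36|\omega-\omega'|^{1/2}.$$
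In the $L^2$ metric, the index set therefore has diameter at most $3$ and $\varepsilon$-covering numbers at most $(C/\varepsilon)^{2d+4}$. Dudley's entropy bound gives
$$\mathbb E\sup|U|\le\tfrac32+C\int_0^3\sqrt{(2d+4)\log(C/\varepsilon)}\,d\varepsilon\le C'\sqrt d.$$
This is (12). ∎

### 5.2 Part (b)

Choose a maximal set $\mathcal V\subset S$ with $|\langle v,v'\rangle|\le1/2$ for distinct elements, starting from three coplanar vectors at angles $120^\circ$. Each set $\{u:|\langle u,v\rangle|>1/2\}$ has normalised measure at most $2e^{-d/8}$, and these sets cover $S$. Thus $|\mathcal V|\ge3$ and $|\mathcal V|^2\ge2|\mathcal V|\ge e^{d/8}$.

Put $\varepsilon=\frac1{10}\sqrt{d/n}\le\frac1{10}$, and let
$$P^v=N\big(0,(\mathrm{Id}+\varepsilon vv^{\mathsf T})^{-1}\big)\in\mathcal N.$$
Then
$$\mathrm{KL}(P^v,P^{v'})=\frac{\varepsilon^2(1-\langle v,v'\rangle^2)}{2(1+\varepsilon)}\le\frac{\varepsilon^2}2.$$
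By Fano's inequality, any disjoint events $E_v$ satisfy
$$\min_v\,(P^v)^{\otimes n}(E_v)\le\frac{n\varepsilon^2/2+\log2}{\log|\mathcal V|}\le\frac{16}{200}+\frac{\log2}{\log3}<\frac34.\tag{18}$$

Write $J_B(x)=g(|x|)$. The normalised illumination for $P^v$ is
$$J^v(x)=g\Big(\sqrt{|x|^2+\varepsilon\langle v,x\rangle^2}\big/q_0\Big).$$
At $x=Rv$, the argument of $g$ is $R\sqrt{1+\varepsilon}/q_0$ for $J^v$. For $J^{v'}$ with $v'\ne v$, it is at most $R\sqrt{1+\varepsilon/4}/q_0$. Both the difference and the log-ratio of these two square roots exceed $\varepsilon/3$.

If $\tilde J$ were within $\Delta$-distance less than $\varepsilon/6$ of both $J^v$ and $J^{v'}$, then $J^v(x)\le J^{v'}(e^{\varepsilon/3}x)$ for all $x$. This fails at $x=Rv$. So the events $\{\Delta(\tilde J,J^v)<\varepsilon/6\}$ are disjoint, and (18) gives the first bound.

By convexity, $g$ has slope at least $g(2)-1>0$ on $[2,\infty)$. Hence
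$$J^v(Rv)-J^{v'}(Rv)\ge(g(2)-1)R\varepsilon/(3q_0),$$
and (18) gives the second bound. All the regions $P^v_\alpha$ have the same volume $q_0^d|B|/\sqrt{1+\varepsilon}$, so the same argument applies to $I$. ∎

### 5.3 Part (c)

Take $P'=\frac12(\delta_{M\theta}+\delta_{-M\theta})$. For small $\epsilon$, define $0<a<b$ by
$$(1-\epsilon)(1-\Phi(a))=\alpha,\qquad(1-\epsilon)(1-\Phi(b))=\alpha-\epsilon/2.$$
The directional quantiles of the mixture lie in $[a,b]$. They equal $a$ if $u\perp\theta$, and they equal $b$ if $|\langle u,\theta\rangle|\ge b/M$. In the remaining directions, $\langle u,x\rangle\le a+b^2/M$ for all $x\in L_{a,b}$. By (1), the depth region of the mixture therefore lies between $(1+b^2/(aM))^{-1}L_{a,b}$ and $L_{a,b}$.

Let $M\to\infty$, and apply (9) after scaling by $q_0$. The supremum in (c) is at least
$$d\log(b/q_0)-(d-1)\log(a/q_0)-O(\epsilon^{3/2}).$$
With $k=q_0\Phi'(q_0)$, we have
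$$\log(a/q_0)=-\alpha\epsilon/k+o(\epsilon),\qquad \log(b/q_0)=(\tfrac12-\alpha)\epsilon/k+o(\epsilon).$$
Substitution gives the claim. ∎

## 6. A consequence for the Mahalanobis distance

Let $P$ be as in Theorem 4(a), with Mahalanobis distance $m$, so that $J(x)=g(m(x)/q_0)$. Outside $\hat K_n$, Nagy and Dvořák estimate $m$ by
$$\hat m(x)=\hat q_0\,g^{-1}(\hat J_n(x)),$$
where $\hat q_0$ estimates $q_0$. The proof of [ND, Theorem 6] bounds the error of the illumination factor by $O_P\big((R_n^{d-1}/\sqrt n)^{2/(d+1)}\big)$. Even on a fixed ball this is only $n^{-1/(d+1)}$.

**Corollary 8.** If $\hat q_0-q_0=O_P(n^{-1/2})$, then
$$\sup_{x\notin\hat K_n}\Big|\frac{\hat m(x)}{m(x)}-1\Big|=O_P(n^{-1/2}).$$

*Proof.* Put $\eta=\Delta(\hat J_n,J)$. Then
$$g(e^{-\eta}m(x)/q_0)\le\hat J_n(x)\le g(e^\eta m(x)/q_0).$$
For $x\notin\hat K_n$ we have $\hat J_n(x)>1$. The function $g$ equals $1$ on $[0,1]$ and is strictly increasing on $[1,\infty)$. Hence
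$$|\log(\hat m(x)/m(x))|\le\eta+|\log(\hat q_0/q_0)|.$$
By Theorem 3, $\eta=O_P(n^{-1/2})$. ∎
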